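\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\let\eps=\varepsilon
\let\phi=\varphi
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\PP{\mathbb P}
\def\Rh{\widehat{\mathbb R}}
\def\La{\Lambda}
\def\la{\lambda}
\newcommand{\Bif}{\mathrm{Bif}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Smooth bifurcation loci]{Smooth Bifurcation Loci and Real Families
of Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic one-parameter family of rational maps with a marked point
determines a bifurcation measure on the parameter space. We prove that this
measure gives no mass to $C^1$ curves, except near parameters where the
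family, the marked point and the Julia sets are real in suitable
coordinates. This describes the rational families whose bifurcation locus
has a piece contained in a smooth curve, a problem solved for polynomials by
Favre and Gauthier. We deduce that the bifurcation current of an arbitrary
family of rational maps charges no real hypersurface, and that the
Mandelbrot set has a tangent line at exactly one point.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_\la)$ be a holomorphic family of rational maps of degree $d\ge2$,
parametrized by a connected complex manifold $\La$, and let $a:\La\to\PP^1$
be a holomorphic map (a {\it marked point}). The {\it bifurcation locus}
$\Bif$ of the pair $(f,a)$ is the set of parameters near which the maps
$a_n(\la)=f_\la^n(a(\la))$ do not form a normal family. It is the support of
a closed positive $(1,1)$-current $T_a$. When $\dim\La=1$ this current is a
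measure, which we denote by $\mu$.

The Julia set of a single rational map has an open piece contained in a
smooth curve only if it lies in a circle. This is a theorem of Eremenko and
van Strien \cite{es}, which completes the work of Fatou. Favre and Gauthier
\cite[Ch.~4]{fg} studied the same question for $\Bif$, when $f$ is a family
of {\it polynomials} over a disc. They proved that if $\Bif$ is non-empty and
lies in a smooth curve, then either every $f_\la$ is conjugate to $z^d$ or to
$\pm C_d$, where $C_d$ is the Chebyshev polynomial, or the pair is real over
a smaller disc, in which $\Bif$ is a totally disconnected subset of the real
line. For rational maps this alternative is false. Take
\begin{equation}\label{ex}
f_t(z)=z\,\frac{z-t}{1-tz},\qquad a(t)=e^{it},\qquad |t|<1 .
\end{equation}
The multiplier of $f_t$ at the origin varies with $t$, and yet near $t=0$ the
bifurcation locus is a segment of the real axis (see Remark~\ref{rem}).

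We answer the question for all families of rational maps. Moreover, we do not
require the curve to contain $\Bif$, but only to have positive measure. Write
$J_\la$ for the Julia set of $f_\la$, and $\Rh=\R\cup\{\infty\}$. A point of
$\Bif$ will be called a {\it real parameter} if it has a neighbourhood $U$
with a holomorphic submersion $t$ onto the unit disc $\D$ such that, after
conjugation by a holomorphic family of M\"obius maps,

(a) $f$ and $a$ depend only on $t$;

(b) for real $t$, the map $f_t$ has real coefficients, $a(t)\in\Rh$, and
$J_t\subset\Rh$;

(c) $\Bif\cap U\subset\{\Im t=0\}$.

\noindent The set $R$ of real parameters is relatively open in $\Bif$.

\begin{thm}\label{t1}
Let $(f,a)$ be a pair parametrized by a Riemann surface $\La$.

(i) For every $C^1$ curve $\gamma\subset\La$ we have
$\mu(\gamma\setminus R)=0$. In particular, the following are equivalent: some
$C^1$ curve has positive measure; some $C^1$ curve contains a non-empty
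relatively open subset of $\Bif$; the set $R$ is non-empty.

(ii) The measure $\mu$ is singular with respect to the length measure of
every rectifiable curve, unless all the maps $f_\la$ are conjugate to
$z^{\pm d}$ or to $\pm C_d$.
\end{thm}

Part (ii) is a one-dimensional counterpart of a theorem of Gauthier \cite{g},
which characterizes Latt\`es families by the absolute continuity of $\mu$
with respect to area.

The proofs in \cite{fg} and \cite{g} rest on the similarity between $\Bif$
and $J_\la$ at parameters where $a$ lands on a repelling cycle, discovered by
Tan Lei \cite{t}. These parameters form a set of measure zero. Similarity at
typical parameters has been established for marked critical points, by
Graczyk and \'Swi\c atek \cite{gs} and by Ji and Xie \cite{jx}, from
non-uniform hyperbolicity. We use instead a weaker form of similarity,
Lemma~\ref{l}, which requires no information about the dynamics of $f_\la$.
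It can also be applied at a single parameter, as in the second part of the
next statement.

\begin{cor}\label{c1}
(i) If $\La$ is an algebraic curve, and $f$ and $a$ are algebraic, then $R$
is contained in a real algebraic curve.

(ii) Let $M$ be the Mandelbrot set and $c\in M$. There is a real line $L$
through $c$ such that $\dist(c',L)=o(|c'-c|)$ as $c'\to c$ in $M$ if and only
if $c=-2$.
\end{cor}

In higher dimensions curves are replaced by real hypersurfaces. We denote by
$\|T\|$ the trace measure of a positive current $T$, and by $T_{\rm bif}$
DeMarco's bifurcation current of the family $f$. Its support is the
complement of the stability locus.

\begin{thm}\label{t2}
Let $f$ be a holomorphic family of rational maps of degree $d\ge2$ over a
connected complex manifold $\La$, and let $H\subset\La$ be a real
hypersurface of class $C^1$. Then $\|T_a\|(H\setminus R)=0$ for every marked
point $a$, and
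\begin{equation*}
\|T_{\rm bif}\|(H)=0 .
\end{equation*}
\end{thm}

Thus the only smooth pieces of $\Bif$ lie in Levi-flat hypersurfaces pulled
back from one-parameter pairs, and for critical points there are none.

\section{Bifurcation currents and Julia sets in circles}

We begin with the definition of $T_a$; for details see \cite{dm} or
\cite{df}. Let $\omega$ be the Fubini--Study form of mass one on $\PP^1$.
Every point of $\La$ has a neighbourhood $U$ with a continuous function $g$
on $U\times\PP^1$, the Green function of the family, with the following
properties. First, for each $\la\in U$,
\begin{equation*}
m_\la=\omega+dd^c g(\la,\cdot)
\end{equation*}
is the measure of maximal entropy of $f_\la$. This is a probability measure
without atoms whose support is $J_\la$. Secondly, the current $T_a$ satisfies
\begin{equation}\label{green}
d^n\,T_a=a_n^*\omega+dd^c\bigl[g(\la,a_n(\la))\bigr],\qquad n\ge0 .
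\end{equation}
The case $n=0$ is the definition of $T_a$. Since $T_a$ has continuous local
potentials, it gives no mass to proper complex analytic sets. In particular,
$\mu$ has no atoms. The current $T_{\rm bif}$ also has continuous potentials,
and wherever the critical points are given by holomorphic maps
$c_1,\dots,c_{2d-2}$ it equals $\sum T_{c_i}$.

A marked point is called {\it passive} at the parameters outside its
bifurcation locus. If all the $c_i$ are passive at $\la_0$, then the family
is {\it stable} near $\la_0$: there is a unique holomorphic motion
$h_\la:J_{\la_0}\to J_\la$ which conjugates $f_{\la_0}$ to $f_\la$ (see
\cite[\S4.1]{mc}).

We need two results about a single map. In the first one, a line counts as a
circle.

\begin{prop}[\cite{es}]\label{pes}
If a non-empty relatively open subset of the Julia set of a rational map is
contained in a smooth curve, then the Julia set is contained in a circle.
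\end{prop}

\begin{prop}[\cite{zd}]\label{pzd}
Let $\alpha$ be the Hausdorff dimension of the measure of maximal entropy of
a rational map. This measure is singular with respect to $\alpha$-dimensional
Hausdorff measure, unless the map is a Latt\`es map or is conjugate to
$z^{\pm d}$ or $\pm C_d$.
\end{prop}

The next statement is part of the description in \cite{es} of the maps with
Julia set in a circle. We include the short proof.

\begin{prop}\label{p1}
Let $F$ be a rational map whose Julia set $J$ lies in $\Rh$. Then $F$ is
real, its Fatou set is a union of attracting or parabolic basins, and every
critical point in $J$ is preperiodic.
\end{prop}

\begin{proof}
The maps $F(z)$ and $\overline{F(\bar z)}$ agree on the infinite set $J$, so
$F$ is real. The Fatou set has at most two components, and each is completely
invariant under $F^2$. Hence neither is a rotation domain, and the
classification of periodic components \cite{mi} gives the second assertion.

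Call the components of $\Rh\setminus J$ {\it gaps}. Let $c\in J$ be a
critical point. Then $F^{-1}(\Rh)$ contains a non-real arc ending at $c$.
This arc lies in the Fatou set, and therefore $F(c)$ is an endpoint of a gap
$I$. In particular $J\ne\Rh$, so the Fatou set is connected and is the basin
of a fixed point $p$. The orbit of a point of $I$ is real and converges to
$p$. If $p$ is attracting, this orbit eventually stays in the gap containing
$p$. If $p$ is parabolic, the orbit converges along an attracting direction,
which must be real, so it eventually stays in one gap with endpoint $p$. As
$F$ maps gaps into gaps and endpoints to endpoints, the orbit of $c$ is
finite.
\end{proof}

Now let $\La$ be a Riemann surface. We call $\la_0\in\La$ {\it exceptional}
in each of the following cases:

(E1) $f_{\la_0}$ has fewer distinct critical points than $f_\la$ for generic
$\la$;

(E2) for some $n$, the map $f_{\la_0}^n$ has fewer distinct fixed points than
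$f_\la^n$ for generic $\la$;

(E3) a relation $f_\la^m(c(\la))=f_\la^n(c(\la))$, where $c(\la)$ is a
critical point, holds at $\la_0$ but not identically near $\la_0$.

\noindent There are only countably many exceptional parameters.

\begin{prop}\label{p2}
Suppose that $\la_0$ is not exceptional and that $J_{\la_0}$ lies in a
circle. Then every marked point $b$ with $b(\la_0)\notin J_{\la_0}$ is
passive at $\la_0$, and so is every critical point.
\end{prop}

\begin{proof}
By Proposition~\ref{p1}, $b(\la_0)$ lies in an attracting or parabolic basin.
In the attracting case $b$ is clearly passive. In the parabolic case, since
(E2) fails, the parabolic point continues holomorphically, with constant
multiplicity as a fixed point of each iterate. So for some $n$, in a local
coordinate depending holomorphically on $\la$,
\begin{equation*}
f_\la^n(z)=z+z^{k+1}+O(z^{k+2}),
\end{equation*}
with $k$ independent of $\la$. The attracting petals can then be chosen
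independent of $\la$ near $\la_0$. The orbit of $b(\la_0)$ enters an open
petal, hence so does that of $b(\la)$ for nearby $\la$, and $b$ is passive by
Montel's theorem.

As (E1) fails, the critical points are marked points near $\la_0$. Those
outside $J_{\la_0}$ are passive by the above. The others are preperiodic by
Proposition~\ref{p1}. They remain so near $\la_0$ because (E3) fails, and so
they are passive too.
\end{proof}

\section{Blow-ups of the bifurcation measure}

In this section $\La$ is a disc in $\C$, $\la_0\in\Bif$, and $D(r)$ is the
disc of radius $r$ centred at $\la_0$. For a non-constant holomorphic map
$\phi$ from a plane domain to $\PP^1$ put
\begin{equation*}
\phi^*m_{\la_0}=\phi^*\omega+dd^c\bigl[g(\la_0,\phi)\bigr].
\end{equation*}
This measure has no atoms. Its support is $\phi^{-1}(J_{\la_0})$, and its
total mass is $\int\#\phi^{-1}(z)\,dm_{\la_0}(z)$.

The following lemma identifies the blow-ups of $\mu$, which are local
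versions of tangent measures in the sense of Preiss (see \cite[Ch.~14]{ma}).
Zalcman's rescaling lemma was used earlier by Kawahira \cite{k} to compare
the Mandelbrot set with Julia sets.

\begin{lem}\label{l}
Suppose that $r_j\to0$ and that for some $\delta>0$,
\begin{equation}\label{doub}
\mu(D(r_j/2))\ge\delta\,\mu(D(r_j)).
\end{equation}
Define probability measures on $\D$ by
$\nu_j(E)=\mu(\la_0+r_jE)/\mu(D(r_j))$. Then a subsequence of $(\nu_j)$
converges weakly in $\D$ to a non-zero measure of the form
$\kappa\,\phi^*m_{\la_0}$, where $\kappa>0$ and $\phi:\D\to\PP^1$ is
holomorphic and non-constant.
\end{lem}

\begin{proof}
The numbers $\mu(D(r_j))$ are positive and tend to zero. For large $j$ choose
$n_j\ge0$ such that
\begin{equation*}
\frac1{2d}\le s_j:=d^{n_j}\mu(D(r_j))<\frac12 ,
\end{equation*}
and set $\phi_j(\zeta)=a_{n_j}(\la_0+r_j\zeta)$. By \eqref{green},
\begin{equation}\label{sj}
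s_j\nu_j=\phi_j^*\omega+
dd^c\bigl[g(\la_0+r_j\zeta,\phi_j(\zeta))\bigr].
\end{equation}

We claim that $(\phi_j)$ is a normal family on $\D$. If not, Zalcman's lemma
\cite{za} gives a subsequence, points $\zeta_j$ in a compact subset of $\D$,
and $\eps_j\to0$, such that $\phi_j(\zeta_j+\eps_j\xi)$ converges locally
uniformly on $\C$ to a non-constant meromorphic function $\psi(\xi)$. Pull
back \eqref{sj} by the map $\xi\mapsto\zeta_j+\eps_j\xi$. Since $g$ is
continuous, the resulting measures converge weakly to $\psi^*m_{\la_0}$. Each
of them has mass less than $1/2$, so the limit has mass at most $1/2$. But
$\psi$ omits at most two values and $m_{\la_0}$ has no atoms. Hence
$\psi^*m_{\la_0}$ has mass at least $1$, a contradiction.

We may therefore assume that $\phi_j\to\phi$ locally uniformly, and that
$s_j\to s>0$. Then \eqref{sj} shows that $s_j\nu_j$ converges to
$\phi^*\omega+dd^c[g(\la_0,\phi)]$. By \eqref{doub} this limit has mass at
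least $s\delta$ on the compact set $\{|\zeta|\le1/2\}$. Thus it is non-zero,
and so $\phi$ is not constant.
\end{proof}

We say that $\mu$ has {\it finite order} at $\la_0$ if there is $N$ such that
$\mu(D(r))\ge r^N$ for arbitrarily small $r$. In that case a sequence
satisfying \eqref{doub} exists. Indeed, otherwise
$\mu(D(r/2))/\mu(D(r))\to0$ as $r\to0$, and $\mu(D(r))$ decays faster than
any power of $r$. We say that a real line $L$ through $\la_0$ is {\it tangent}
to $\mu$ if for every $\eps>0$,
\begin{equation*}
\mu\bigl(\{\la\in D(r):\dist(\la,L)>\eps r\}\bigr)=o\bigl(\mu(D(r))\bigr),
\qquad r\to0 .
\end{equation*}

\begin{cor}\label{c2}
If $\mu$ has finite order and a tangent line at $\la_0$, then $J_{\la_0}$
lies in a circle.
\end{cor}

\begin{proof}
The limit measure in Lemma~\ref{l} is carried by a diameter of $\D$. Hence
$\phi^{-1}(J_{\la_0})$ is a non-empty subset of this diameter. It has no
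isolated points, so it contains a point near which $\phi$ is injective. Near
the image of that point, $J_{\la_0}$ lies in a real analytic arc, and
Proposition~\ref{pes} applies.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $A$ be the set of those $\la\in\Bif$ for which $J_\la$ lies in a circle.
Clearly $R\subset A$. We first show that the two sets nearly coincide.

\begin{lem}\label{l2}
The set $A\setminus R$ is countable.
\end{lem}

\begin{proof}
We may work in a disc $U$ which meets $\Bif$, and over which three distinct
repelling periodic points move holomorphically. After a conjugation these
points are $0,1,\infty$. The coefficients of $f_\la$ and the point $a(\la)$
define a holomorphic map
\begin{equation}\label{Phi}
\Phi=(f,a):U\to\PP^{2d+1}\times\PP^1 ,
\end{equation}
which is not constant because $U$ meets $\Bif$.

Let $A'$ be the set of non-exceptional points of $A\cap U$. For $\la\in A'$
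the circle containing $J_\la$ is $\Rh$. So $f_\la$ is real by
Proposition~\ref{p1}, and $a(\la)\in J_\la$ by Proposition~\ref{p2}. Thus
$\Phi$ is real on $A'$. The isolated points of $A'$ and the critical points
of $\Phi$ are countable in number, so it is enough to consider a point
$\la_0\in A'$ which is neither.

Choose real affine coordinates near $\Phi(\la_0)$. Some component $u$ of
$\Phi$ has $u'(\la_0)\ne0$, and $t=u-u(\la_0)$ is a local coordinate which is
real on $A'$. Every component of $\Phi$ is real on a set of real $t$
accumulating at $0$, hence for all small real $t$. Therefore $f_t$ and $a(t)$
are real for real $t$.

By Proposition~\ref{p2} the family is stable near $t=0$. Let
$h_t:J_0\to J_t$ be the holomorphic motion. Since $J_0\subset\Rh$, its
uniqueness gives
\begin{equation}\label{sym}
h_{\bar t}(z)=\overline{h_t(z)},\qquad z\in J_0 .
\end{equation}
So $J_t\subset\Rh$ for real $t$, and conditions (a) and (b) hold after
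rescaling $t$.

It remains to examine (c). The set where $a(t)\notin J_t$ is open, and there
the maps $a_n$ omit $0,1,\infty$. Hence every $t\in\Bif$ near $0$ satisfies
\begin{equation}\label{leaf}
a(t)=h_t(z)
\end{equation}
for some $z\in J_0$, and $z\to z_0:=a(0)$ as $t\to0$. Using a real coordinate
on $\PP^1$ in which $z_0$ is finite, put $\alpha(t)=a(t)-h_t(z_0)$. This
function is not identically zero. Otherwise $a_n(t)=h_t(f_0^n(z_0))$, and $a$
would be passive.

Suppose that $\alpha'(0)\ne0$. By Rouch\'e's theorem, for $z$ close to $z_0$
the equation \eqref{leaf} has exactly one solution in a fixed small disc
centred at $0$. By \eqref{sym} this solution is real. So (c) holds and
$\la_0\in R$.

If $\alpha'(0)=0$, then the graph of $a$ is tangent to a leaf of the motion.
We finish by showing that such a tangency is isolated among tangencies, so
that there are countably many of them (cf.~\cite[Lemma~6.4]{bls}). Suppose
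that the graph of $a$ is tangent at $t_j\ne0$ to the leaf through $z_j$,
where $t_j\to0$. Then $z_j\to z_0$, and $z_j\ne z_0$ for large $j$. The
functions $\beta_j(t)=h_t(z_j)-h_t(z_0)$ have no zeros and tend to $0$
uniformly on a fixed disc. Harnack's inequality for the positive harmonic
functions $-\log|\beta_j|$ gives
\begin{equation*}
\left|\frac{\beta_j'(t_j)}{\beta_j(t_j)}\right|\le
C\log\frac1{|\beta_j(t_j)|},
\end{equation*}
with $C$ independent of $j$. At $t_j$ we have $\beta_j=\alpha$ and
$\beta_j'=\alpha'$. As $\alpha$ has a zero of finite order at $0$, we obtain
$1/|t_j|\le C'\log(1/|t_j|)$, which is false for large $j$.
\end{proof}

We now prove (i). For $\mu$-almost every $\la$, the measure of the disc of
radius $r$ about $\la$ is not $o(r^2)$ (see \cite[Ch.~2]{ma}), so $\mu$ has
finite order at $\la$. By the density theorem for Radon measures (loc.\ cit.),
$\mu$-almost every point of $\gamma$ is a $\mu$-density point of $\gamma$. At
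such a point the tangent line of $\gamma$ is tangent to $\mu$.
Corollary~\ref{c2} gives $\mu(\gamma\setminus A)=0$. Since $\mu$ has no
atoms, Lemma~\ref{l2} gives $\mu(\gamma\setminus R)=0$.

It follows that $R\ne\varnothing$ whenever some $C^1$ curve has positive
measure. If $R\ne\varnothing$, then by (c) a non-empty relatively open subset
of $\Bif$ lies in an analytic curve. Finally, every such subset has positive
measure, because $\Bif$ is the support of $\mu$. This proves the
equivalences.

For (ii), recall that a rectifiable curve is covered by countably many $C^1$
curves, up to a set of length zero. So if $\mu$ is not singular with respect
to length on it, there is a subset $E$ of a $C^1$ curve which has positive
length and on which $\mu$ has a positive density with respect to length.
Almost every $\la_0\in E$ is both a Lebesgue point of this density and a
$\mu$-density point of $E$. At such a point every sequence $r_j\to0$
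satisfies \eqref{doub} for large $j$, and $\nu_j$ converges to the normalized
length on a diameter of $\D$.

By Lemma~\ref{l}, the restriction of $m_{\la_0}$ to some open set is
equivalent to length on an analytic arc. The same is then true on finitely
many arcs covering $J_{\la_0}$, obtained by applying an iterate of
$f_{\la_0}$. So $m_{\la_0}$ has dimension one and is not singular with
respect to length. As $J_{\la_0}\ne\PP^1$, Proposition~\ref{pzd} shows that
$f_{\la_0}$ is conjugate to $z^{\pm d}$ or $\pm C_d$. The holomorphic map
from $\La$ to the moduli space of rational maps thus takes one of these
finitely many values uncountably often, and so it is constant. This completes
the proof of Theorem~\ref{t1}.

\begin{rem}\label{rem}
When $\alpha'(0)\ne0$, the solution $t(z)$ of \eqref{leaf} defines a
homeomorphism from a neighbourhood of $z_0$ in $J_0$ onto a neighbourhood of
$0$ in $\Bif$. To see that $t(z)\in\Bif$, it suffices by density to take $z$
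periodic and repelling. Then $a$ crosses a repelling cycle transversally at
$t(z)$, and the derivatives of the $a_n$ there are unbounded. This applies to
\eqref{ex}, where $J_0$ is the unit circle and $h_t(1)=1$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) We may assume that $\Bif\ne\varnothing$, so that the rational functions
$a_n$ are pairwise distinct. Let $\chi_n$ be the cross-ratio of
$a_0,a_1,a_2,a_n$. If every $\chi_n$ were constant, $a$ would be passive
outside a finite set, which is impossible since $\mu\ne0$ has no atoms. So
some $\chi_n$ is not constant. At a real parameter all the points $a_n$ lie
on one circle. Therefore, up to a finite set, $R$ is contained in the real
algebraic curve $\chi_n^{-1}(\Rh)$.

(ii) Take $f_\la(z)=z^2+\la$ and $a(\la)=\la$. Then $\Bif=\partial M$ and
$\mu=dd^cG$, where $G\ge0$ is continuous, vanishes exactly on $M$, and is
harmonic outside $M$. Suppose that the line $L$ exists. Then
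$c\in\partial M$, and $L$ is tangent to $\mu$ at $c$. The complement of $M$
contains a truncated sector with vertex $c$. By Harnack's inequality along
its axis, there is $N$ such that $\sup_{D(r)}G\ge r^N$ for small $r$, where
$D(r)$ is centred at $c$. On the other hand, $G$ is subharmonic and
non-negative with $G(c)=0$, so Jensen's formula gives
\begin{equation*}
\sup_{D(r)}G\le3\int_0^{2r}\mu(D(s))\,\frac{ds}{s}.
\end{equation*}
Hence $\mu$ has finite order at $c$, and $J_c$ lies in a circle by
Corollary~\ref{c2}. Being connected, $J_c$ is a circle or an arc. By Fatou's
classical description of such polynomials, $c=0$ or $c=-2$. The first value
is an interior point of $M$.

Conversely, $J_{-2}=[-2,2]$, and by Tan Lei's theorem \cite{t} the
magnifications of $M$ at $-2$ converge to a real half-line.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Both assertions are local. Let $m=\dim\La$. Near a point of $H$ choose a
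coordinate polydisc $U$ such that every complex line parallel to a coordinate
axis is transverse to $H$ in $U$. Each such line $\ell$ then meets $H$ in a
$C^1$ curve, possibly empty. Shrinking $U$, we normalize three repelling
periodic points to be $0,1,\infty$, and we define $\Phi$ as in \eqref{Phi}.

The measure $\|T_a\|$ is the Laplacian of a continuous plurisubharmonic
function, and so it is the sum of the Laplacians in the separate variables.
Thus, up to a constant factor,
\begin{equation}\label{slice}
\|T_a\|=\sum_{i=1}^m\int\mu_\ell\,d\ell ,
\end{equation}
where in the $i$-th term $\ell$ runs over the lines parallel to the $i$-th
axis, $d\ell$ is Lebesgue measure, and $\mu_\ell$ is the bifurcation measure
of the restriction of $(f,a)$ to $\ell\cap U$. Consider the set
\begin{equation*}
Z=\{\la\in U:\ J_\la\subset\Rh,\ a(\la)\in\Rh\},
\end{equation*}
which is closed because $J_\la$ is lower semicontinuous. It contains the real
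parameters of all the restricted pairs. By Theorem~\ref{t1} and
\eqref{slice}, $\|T_a\|(H\cap U\setminus Z)=0$. We have to show that
$\|T_a\|(Z\setminus R)=0$.

Let $k$ be the generic rank of $\Phi$. If $k=0$, then $T_a=0$ on $U$, so
assume $k\ge1$. The points where the rank is less than $k$ form a proper
complex analytic set $S$, which has measure zero. Note that $\Phi$ is real on
$Z$ by Proposition~\ref{p1}.

Suppose first that $k\ge2$. Near any point of $Z\setminus S$, two components
of $\Phi$ in real affine coordinates have independent differentials, and both
are real on $Z$. Hence $Z\setminus S$ is covered by countably many real
analytic submanifolds of codimension two. By Sard's theorem almost every line
$\ell$ meets each of them in a discrete set. Since $\mu_\ell$ has no atoms,
\eqref{slice} gives $\|T_a\|(Z)=0$.

Suppose now that $k=1$. Near any point outside $S$, the pair $(f,a)$ is the
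pull-back of a pair $(f',a')$ over a disc by a submersion $u$. Let $A_1$ and
$R_1$ be the sets $A$ and $R$ of this new pair. Then
$u(Z\cap\Bif)\subset A_1$ and $u^{-1}(R_1)\subset R$. By Lemma~\ref{l2}, the
set $(Z\cap\Bif)\setminus R$ is locally contained in countably many fibres of
$u$. These are complex hypersurfaces, and so they have measure zero. The first
assertion is proved.

For the second one, remove the proper analytic set on which the number of
distinct critical points drops. It has measure zero for $\|T_{\rm bif}\|$,
and on its complement we have locally $T_{\rm bif}=\sum T_{c_i}$. It is
therefore enough to show that $R=\varnothing$ when $a$ is a critical point.
If not, we obtain a pair over $\D$, with $a$ critical, whose bifurcation
locus is non-empty and consists of parameters $t$ with $J_t\subset\Rh$. This
locus supports a measure without atoms, so it contains a non-exceptional
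parameter. By Proposition~\ref{p2} the critical point $a$ is passive there.
This contradiction completes the proof of Theorem~\ref{t2}.

\bigskip
{\small
\begin{thebibliography}{99}

\bibitem{bls} E. Bedford, M. Lyubich and J. Smillie, {\it Polynomial
diffeomorphisms of $\C^2$. IV. The measure of maximal entropy and laminar
currents.} Invent. Math. {\bf 112} (1993), 77--125.

\bibitem{dm} L. DeMarco, {\it Dynamics of rational maps: Lyapunov exponents,
bifurcations, and capacity.} Math. Ann. {\bf 326} (2003), 43--73.

\bibitem{df} R. Dujardin and C. Favre, {\it Distribution of rational maps
with a preperiodic critical point.} Amer. J. Math. {\bf 130} (2008),
979--1032.

\bibitem{es} A. Eremenko and S. van Strien, {\it Rational maps with real
multipliers.} Trans. Amer. Math. Soc. {\bf 363} (2011), 6453--6463.

\bibitem{fg} C. Favre and T. Gauthier, {\it The arithmetic of polynomial
dynamical pairs.} Ann. of Math. Studies, vol. 214, Princeton Univ. Press,
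2022.

\bibitem{g} T. Gauthier, {\it Dynamical pairs with an absolutely continuous
bifurcation measure.} Ann. Fac. Sci. Toulouse Math. (6) {\bf 32} (2023),
203--230.

\bibitem{gs} J. Graczyk and G. \'Swi\c atek, {\it Fine structure of
connectedness loci.} Math. Ann. {\bf 369} (2017), 49--108.

\bibitem{jx} Z. Ji and J. Xie, {\it DAO for curves.} arXiv:2302.02583.

\bibitem{k} T. Kawahira, {\it Zalcman functions and similarity between the
Mandelbrot set, Julia sets, and the tricorn.} Anal. Math. Phys. {\bf 10}
(2020).

\bibitem{ma} P. Mattila, {\it Geometry of sets and measures in Euclidean
spaces.} Cambridge Univ. Press, 1995.

\bibitem{mc} C. McMullen, {\it Complex dynamics and renormalization.} Ann. of
Math. Studies, vol. 135, Princeton Univ. Press, 1994.

\bibitem{mi} J. Milnor, {\it Dynamics in one complex variable.} Third
edition, Princeton Univ. Press, 2006.

\bibitem{t} Tan Lei, {\it Similarity between the Mandelbrot set and Julia
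sets.} Comm. Math. Phys. {\bf 134} (1990), 587--617.

\bibitem{za} L. Zalcman, {\it A heuristic principle in complex function
theory.} Amer. Math. Monthly {\bf 82} (1975), 813--817.

\bibitem{zd} A. Zdunik, {\it Parabolic orbifolds and the dimension of the
maximal measure for rational maps.} Invent. Math. {\bf 99} (1990), 627--649.

\end{thebibliography}
}
\end{document}
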